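\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Cay}{\mathop{\mathrm{Cay}}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{\textbf{On Hamilton Decompositions of Circulant Graphs\\ of Odd Prime-Power Order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alspach's conjecture asserts that the edges of a connected Cayley graph of even valency on a finite abelian group can be partitioned into Hamilton cycles. For a prime $p$, it is immediate for groups of order $p$, and it was proved for groups of order $p^2$ by Alspach, Bryant and Kreher. We prove it for the cyclic group of order $p^k$, for every odd prime $p$ and every $k$, with no restriction on the valency. More generally, we show that every connected twisted product of such a circulant graph with an odd cycle has a Hamilton decomposition.
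\end{abstract}

\section{Introduction and Notation}

A graph is \textit{Hamilton-decomposable} if its edge set can be partitioned into Hamilton cycles, and such a partition is a \textit{Hamilton decomposition}. The oldest examples are the complete graphs of odd order, which were decomposed by Walecki, see \cite{AlsW}. These are Cayley graphs on cyclic groups. A problem of Alspach \cite{Als} from 1984, now known as Alspach's conjecture, asks whether the same conclusion holds for all connected Cayley graphs of even valency on finite abelian groups. It is open even for cyclic groups, and it cannot be extended to all finite groups \cite{BD}.

Most of what is known restricts the valency or the relations between the generators. Bermond, Favaron and Mah\'eo \cite{BFM} settled valency $4$. For odd order, valency $6$ was settled by Dean \cite{Dean} for cyclic groups and by Westlund, Liu and Kreher \cite{WLK} for all abelian groups. Liu dealt with minimal generating sets in groups of odd order \cite{Liu2} and, under a stronger minimality condition, in groups of even order \cite{Liu3}. Graphs which are sufficiently large, dense and robustly expanding are covered by a theorem of K\"uhn and Osthus \cite{KO}.

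There are few families of groups for which the conjecture is known for every connection set. In a group of prime order each generator gives a Hamilton cycle by itself. The result closest to ours is that of Alspach, Bryant and Kreher \cite{ABK}, who proved the conjecture for groups of order $p^2$, where $p$ is prime. To our knowledge, it was open for cyclic groups of order $p^3$.

In this paper we prove the conjecture for all cyclic groups of odd prime-power order, see Theorem \ref{thm:circulant}. Powers of $2$ are not covered. The difficult case is that in which just one pair $\pm t$ of the connection set lies outside a proper subgroup $H$. The graph then consists of layers, the cosets of $H$, which are joined in a ring by perfect matchings. There may be as many as $(|H|+1)/2$ Hamilton cycles to construct, and only $|H|$ edges between consecutive layers.

We use induction on a slightly larger class of layered graphs, which we call twisted products. Section \ref{sec:switch} sets up a method of switching edges on $4$-cycles. Such switches are the standard tool in this subject \cite{AS,BFM,FLL,Stong}, and they are organised along trees in \cite{ACK}. Section \ref{sec:units} contains the inductive step. It removes, as Hamilton cycles, as many $2$-factors as there are steps generating a layer, and leaves a twisted product with smaller layers. Section \ref{sec:twist} gives direct constructions for the cases in which this step is not available, and the two methods are combined in Section \ref{sec:main}. The proofs are self-contained.

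We now fix notation. Groups are written additively, and $H$ always denotes a cyclic group of odd order $m$, which we identify with $\Z_m$ when convenient. A \textit{unit} is a generator of $H$. A \textit{step set} is a set $A\subseteq H\setminus\{0\}$ with $A\cap(-A)=\emptyset$. An \textit{$a$-edge} is an edge $\{x,x+a\}$, and the \textit{circulant graph} $\Cay(H,\pm A)$ has vertex set $H$ and consists of all $a$-edges with $a\in A$. Replacing a step by its negative does not change the graph, and we do so freely. The path with successive vertices $v_0,v_1,\dots,v_r$ is written $[v_0,v_1,\dots,v_r]$.

\section{Twisted Products and Switching}\label{sec:switch}

\begin{definition}
Let $A$ be a step set in $H$, let $h\in H$, and let $n\geq 3$ be odd. The \textbf{twisted product} $T(H,A;n,h)$ has vertex set $H\times\{1,\dots,n\}$ and the following edges:
\begin{itemize}
\item[(i)] the \textbf{horizontal edges} $\{(x,j),(x+a,j)\}$, for $a\in A$ and $1\leq j\leq n$;
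\item[(ii)] the edges $\{(x,j),(x,j+1)\}$, which form \textbf{band} $j$, for $1\leq j\leq n-1$;
\item[(iii)] the \textbf{closing edges} $\{(x,n),(x+h,1)\}$.
\end{itemize}
\end{definition}

We call $H\times\{j\}$ \textit{layer} $j$, and we write $V$ for the $2$-factor formed by the bands and the closing edges. Thus $V$ is a Hamilton cycle if and only if $h$ generates $H$, and the twisted product is connected if and only if $A\cup\{h\}$ generates $H$. Multiplying $A$ and $h$ by the same unit of $\Z_m$ gives an isomorphic graph. We refer to this as \textit{scaling}.

Our first lemma recognises twisted products. It is a form of the familiar device of lifting a cycle from a quotient graph, see \cite{WG}.

\begin{lemma}\label{lem:recognise}
Let $K$ be a cyclic group of odd order acting freely on a set $\Omega$ with $r$ orbits, where $r\geq3$ is odd, and let $J$ be a step set in $K$. Let $W$ be a $K$-invariant $2$-valent graph on $\Omega$. Suppose that $W$ contains a path $[y_1,\dots,y_r]$ meeting each orbit once, together with an edge $\{y_r,y_1+h'\}$, where $h'\in K$. Then the graph formed by $W$ and the edges $\{y,y+a\}$, for $y\in\Omega$ and $a\in J$, is isomorphic to $T(K,J;r,h')$.
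\end{lemma}

\begin{proof}
The translates of the $r$ given edges are $r|K|=|\Omega|$ distinct edges, so they are all the edges of $W$. Hence $(x,i)\mapsto y_i+x$ is the required isomorphism.
\end{proof}

In particular, let $t$ be a unit of $H$, let $K$ be a subgroup of index $r>1$, and let $J$ be a step set in $K$. Taking $W$ to be the cycle of $t$-edges gives
\begin{equation}\label{eq:circ}
\Cay(H,\pm(J\cup\{t\}))\cong T(K,J;r,rt).
\end{equation}
The layers are the cosets of $K$, and by the choice of $y_1$ we can make any one prescribed $t$-edge a closing edge.

\begin{definition}
A \textbf{frame} in $\Cay(H,\pm A)$ is an ordered pair $F=(F_1,F_2)$ of edge-disjoint matchings such that every component of the graph $(H,F_1\cup F_2)$ is a path with an even number of edges, possibly none. A cycle is \textbf{$F$-alternating} if it contains an edge of $F_1\cup F_2$, and those of its edges which are in $F_1\cup F_2$, read in cyclic order, belong alternately to $F_1$ and $F_2$.
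\end{definition}

The \textit{square} over an edge $\{x,y\}$ in band $j$ is the $4$-cycle with vertices $(x,j)$, $(y,j)$, $(y,j+1)$, $(x,j+1)$. If its two horizontal edges belong to one $2$-factor and its other two edges to another, then \textit{switching} the square means exchanging these two pairs of edges between the $2$-factors. The results are again $2$-factors.

Given a frame $F$, we use the squares over $F_1$ in the odd-numbered bands and the squares over $F_2$ in the even-numbered bands. These squares are pairwise edge-disjoint. Let $V_F$ be the $2$-factor obtained from $V$ by replacing the band edges of each of these squares with its horizontal edges.

The cycle structure of $V_F$ does not depend on $n$. To describe it, write $x^-=(x,1)$ and $x^+=(x,n)$, and let $\Delta_F$ be the $2$-valent multigraph on these $2m$ vertices with the following edges:
\begin{itemize}
\item $\{x^+,(x+h)^-\}$ for each $x\in H$;
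\item $\{x^-,y^-\}$ for each $\{x,y\}\in F_1$, and $\{x^+,y^+\}$ for each $\{x,y\}\in F_2$;
\item a \textit{link} $\{u^-,v^+\}$ for each component of $(H,F_1\cup F_2)$, where $u$ is its end not covered by $F_1$ and $v$ is its end not covered by $F_2$. For an isolated vertex, $u=v$.
\end{itemize}

\begin{lemma}\label{lem:switch}
Let $F$ be a frame in $\Cay(H,\pm A)$.
\begin{itemize}
\item[(i)] The graph $V_F$ is a subdivision of $\Delta_F$.
\item[(ii)] If $\Cay(H,\pm A)$ has a decomposition into $F$-alternating Hamilton cycles, then $T(H,A;n,h)$ has a decomposition into $V_F$ and $|A|$ Hamilton cycles.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $n$ is odd, the horizontal edges of $V_F$ form a copy of $F_1$ in layer $1$, a copy of $F_2$ in layer $n$, and a copy of $F_1\cup F_2$ in each other layer. Consider a component $P$ with ends $u$ and $v$ as above. The only band edges of $V_F$ over $P$ are the edge over $u$ in each odd-numbered band and the edge over $v$ in each even-numbered band. They join the copies of $P$ in layers $2,\dots,n-1$ into a single path from $u^-$ to $v^+$.

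(ii) For each cycle $R$ of the decomposition, the $n$ copies of $R$ form a $2$-factor. Switch all the squares determined by $F$. Then $V$ becomes $V_F$, and we claim that the $2$-factor belonging to $R$ becomes a Hamilton cycle.

Deleting the edges of $F_1\cup F_2$ from $R$ leaves paths $Q_1,\dots,Q_{2r}$ in cyclic order, some of which may be single vertices. Each $Q_i$ has a deleted edge of $F_1$ at one end $a_i$ and a deleted edge of $F_2$ at the other end $b_i$. After switching, the $n$ copies of $Q_i$ are joined over $a_i$ in the odd-numbered bands and over $b_i$ in the even-numbered bands. They therefore form a path from $(b_i,1)$ to $(a_i,n)$. The remaining edges of the $2$-factor are the copies of $E(R)\cap F_2$ in layer $1$ and of $E(R)\cap F_1$ in layer $n$. These join the $2r$ long paths in the same cyclic order as $Q_1,\dots,Q_{2r}$, which proves the claim.
\end{proof}

\section{Removing the Units}\label{sec:units}

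In this section $H=\Z_m$, $\ell\geq3$ is a divisor of $m$, and $L$ is an even integer with $2\leq L\leq \ell-1$. We use the periodic frame $F(\ell,L)=(F_1,F_2)$ given by
\begin{align*}
F_1&=\{\{x,x+1\}\mid x\equiv 0,2,\dots,L-2 \pmod \ell\},\\
F_2&=\{\{x,x+1\}\mid x\equiv 1,3,\dots,L-1 \pmod \ell\}.
\end{align*}
All its edges lie on the cycle of $1$-edges. The next lemma passes two of them to each of the other Hamilton cycles, without destroying alternation.

\begin{lemma}\label{lem:exchange}
Let $U$ be a step set of units with $1\in U$, and suppose that every element of $U$ is congruent to one of $\pm1,\pm3,\dots,\pm(L-1)$ modulo $\ell$. Then $\Cay(H,\pm U)$ has a decomposition into $F(\ell,L)$-alternating Hamilton cycles.
\end{lemma}

\begin{proof}
Since $m$ is odd, we may take each $s\in U\setminus\{1\}$ to be an odd integer with $3\leq s\leq m-2$. Put
\[
x_s=\frac{L-1-s}{2},\qquad P_s=[x_s,x_s+1,\dots,x_s+s+1].
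\]
Then $P_s$ has $s+2\leq m$ vertices, so it is a path. These paths have a common midpoint, and if $s'<s$ then $P_{s'}$ is contained in the interior $[x_s+1,\dots,x_s+s]$ of $P_s$.

We have $s\equiv\sigma\pmod\ell$ for some odd $\sigma$ with $|\sigma|\leq L-1$, and hence $s\equiv\sigma\pmod{2\ell}$. Therefore
\[
x_s\equiv\frac{L-1-\sigma}{2},\qquad x_s+s\equiv\frac{L-1+\sigma}{2}\pmod\ell.
\]
The two right-hand sides lie in $\{0,\dots,L-1\}$ and have opposite parities. Thus one end edge of $P_s$ is in $F_1$ and the other is in $F_2$.

Start with the decomposition in which $R_s$ is the cycle of $s$-edges, for each $s\in U$. The cycle $R_1$ is alternating. Take the elements $s\neq1$ in decreasing order and, writing $x=x_s$, exchange the edges
\[
\{x,x+1\},\quad\{x+s,x+s+1\}
\]
of $R_1$ with the edges
\[
\{x,x+s\},\quad\{x+1,x+s+1\}
\]
of $R_s$. If $R_s$ is directed by the step $s$, then its new edges join the tails of its two deleted edges to each other, and likewise the heads. So $R_s$ remains a Hamilton cycle. It now has exactly one edge in each of $F_1$ and $F_2$, and so it is alternating.

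Because the paths are nested, $P_s$ is still a subpath of $R_1$ when $s$ is treated. The exchange removes its end edges and reverses its interior, so $R_1$ also remains a Hamilton cycle. Record the edges of $F_1$ and $F_2$ on $R_1$ as a cyclic word in the letters $1$ and $2$. In a suitable direction, $P_s$ contributes the subword $(12)^r$ for some $r$. Deleting the first and last letters and reversing the rest turns this into $(12)^{r-1}$, so the cyclic word still alternates. It never becomes empty, because the two middle edges of the paths $P_s$ are in the frame and are never removed.
\end{proof}

The $2$-factor $V_F$ left over from this frame is invariant under the subgroup $\ell H$. For suitable values of $h$ it joins all the cosets of $\ell H$, in all the layers, into one ring. This gives the inductive step.

\begin{lemma}\label{lem:reduce}
Let $A=U\cup J$ be a step set, where $U$ is as in Lemma \ref{lem:exchange} and $J\subseteq\ell H$. Suppose that one of the following holds:
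\begin{itemize}
\item[(a)] $L=\ell-1$ and $h\equiv0\pmod\ell$;
\item[(b)] $L=\ell-1$ and $h\equiv-2\pmod\ell$;
\item[(c)] $L=2$ and $h\equiv1\pmod\ell$;
\item[(d)] $L=\ell-3$, $\ell\geq7$ and $h\equiv-4\pmod\ell$.
\end{itemize}
Then $T(H,A;n,h)$ has a decomposition into $|U|$ Hamilton cycles and a spanning subgraph isomorphic to $T(\ell H,J;n\ell,h')$, for some $h'\in\ell H$. We may take $h'=h$ in (a), $h'=h-4$ in (c) when $\ell=3$, and $h'=-(h+4)$ in (d).
\end{lemma}

\begin{proof}
Let $F=F(\ell,L)$. By Lemmas \ref{lem:switch} and \ref{lem:exchange}, the graph $T(H,U;n,h)$ decomposes into $|U|$ Hamilton cycles and $V_F$. What remains of $T(H,A;n,h)$ after removing these cycles is $V_F$ together with the horizontal edges given by $J$.

Let $\overline F$ be the frame in $\Z_\ell$ obtained by reducing $F$ modulo $\ell$. Its components are the path $[0,1,\dots,L]$, whose link is $\{L^-,0^+\}$, and the isolated vertices $L+1,\dots,\ell-1$. Reduction modulo $\ell$ is a covering map from $V_F$ to $V_{\overline F}$. We show in each case that $\Delta_{\overline F}$, and hence $V_{\overline F}$, is a single cycle. The lift of one traversal of this cycle, starting at $0^+$, ends at $(h')^+$ for some $h'\in\ell H$, and the result then follows from Lemma \ref{lem:recognise}.

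In (a), the graph $\Delta_F$ contains the walk
\[
0^+,\ h^-,\ (h+1)^-,\ 1^+,\ 2^+,\ (h+2)^-,\ (h+3)^-,\ \dots,\ L^+,\ (h+L)^-,\ h^+.
\]
Apart from its last vertex, it meets each residue class modulo $\ell$ exactly once with each sign. So $\Delta_{\overline F}$ is a cycle and $h'=h$.

In (b), the graph $\Delta_{\overline F}$ contains the paths
\[
[(-2i)^+,\ (-2i-2)^-,\ (-2i-3)^-,\ (-2i-1)^+,\ (-2i-2)^+],\qquad 0\leq i\leq\frac{\ell-3}{2}.
\]
Together they form a path from $0^+$ to $1^+$ through every vertex except $(-1)^-$. The path $[1^+,(-1)^-,0^+]$ completes the cycle.

In (c), the graph $\Delta_{\overline F}$ is the cycle
\[
0^+,\ 1^-,\ 0^-,\ \underbrace{(\ell-1)^+,\ (\ell-1)^-,\ \dots,\ 3^+,\ 3^-}_{\text{omitted if }\ell=3},\ 2^+,\ 1^+,\ 2^-,\ 0^+.
\]
When $\ell=3$, this lifts to $0^+,\ h^-,\ (h-1)^-,\ (-1)^+,\ (-2)^+,\ (h-2)^-,\ (h-4)^+$.

In (d), put $k=h+4$, so that $k\in\ell H$ and $x^+$ is adjacent to $(x+k-4)^-$. The graph $\Delta_F$ contains the walk which begins
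\[
0^+,\ (k-4)^-,\ (k-5)^-,\ (-1)^+,\ (-1)^-,
\]
continues with
\[
(2i+3-k)^+,\ (2i+4-k)^+,\ (2i)^-,\ (2i+1)^-\qquad\text{for }i=0,1,\dots,\frac{L-4}{2},
\]
and ends
\[
(L+1-k)^+,\ (L+1-k)^-,\ (L+5-2k)^+,\ (L+4-2k)^+,\ (L-k)^-,\ (-k)^+.
\]
Since $L=\ell-3$, the residues occurring with the sign $+$ before the last vertex are $0,-1,3,4,\dots,L+1,2,1$. Those occurring with the sign $-$ are $L-1,L-2,-1,0,1,\dots,L-3,L+1,L$. Each list is a complete set of residues, so $\Delta_{\overline F}$ is a cycle and $h'=-k$.
\end{proof}

Note that the congruence condition on $U$ holds automatically when $L=\ell-1$. When $L=\ell-3$, it says only that no element of $U$ is congruent to $\pm2$ modulo $\ell$.

\section{Products with a Unit Twist}\label{sec:twist}

When $h$ is a unit, $V$ is already a Hamilton cycle, and we look for frames which preserve this property. We give one construction for small step sets and another for step sets which consist mostly of units. The first adds paths of length two one at a time, in the spirit of Stong's work on Cartesian products \cite{Stong}.

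\begin{lemma}\label{lem:three}
Let $F$ be a frame such that $V_F$ is a Hamilton cycle, and let $[x,y,z]$ be a path in $\Cay(H,\pm A)$ which meets no edge of $F_1\cup F_2$. Then one edge of this path can be added to $F_1$, and the other to $F_2$, so that $V_F$ remains a Hamilton cycle.
\end{lemma}

\begin{proof}
The cycle $\Delta_F$ contains the three links
\[
M_0=\{x^-x^+,\ y^-y^+,\ z^-z^+\}.
\]
The two ways of extending $F$ replace $M_0$ with
\[
M_1=\{x^-y^-,\ y^+z^+,\ z^-x^+\}\qquad\text{or}\qquad M_2=\{y^-z^-,\ x^+y^+,\ x^-z^+\}.
\]
Deleting $M_0$ from $\Delta_F$ leaves three paths, whose pairs of ends form a perfect matching $N$ on the same six vertices. Two perfect matchings on six vertices form a $6$-cycle if and only if they are disjoint. Hence $N\cap M_0=\emptyset$, and it suffices to show that $N$ is disjoint from $M_1$ or from $M_2$.

The matchings $M_0,M_1,M_2$ partition the edges of the complete bipartite graph with parts $\{x^-,y^+,z^-\}$ and $\{x^+,y^-,z^+\}$. Suppose that $N$ has an edge in $M_1$ and an edge in $M_2$. Then its third edge also joins the two parts. This edge is not in $M_1$ or $M_2$, since perfect matchings which share two of their three edges are equal. So it is in $M_0$, a contradiction.
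\end{proof}

\begin{lemma}\label{lem:sparse}
If $h$ is a unit, $\Cay(H,\pm A)$ is Hamilton-decomposable, and $9(|A|-1)<m$, then $T(H,A;n,h)$ is Hamilton-decomposable.
\end{lemma}

\begin{proof}
A Hamilton cycle of $\Cay(H,\pm A)$ contains $m$ paths of length two, and each vertex lies on three of them. Since $9(|A|-1)<m$, we can greedily choose pairwise vertex-disjoint paths of length two, one in each cycle of a Hamilton decomposition. Starting from the empty frame, add these paths by Lemma \ref{lem:three}. Then $V_F$ is a Hamilton cycle, and every cycle of the decomposition has exactly one edge in each of $F_1$ and $F_2$. Now apply Lemma \ref{lem:switch}(ii).
\end{proof}

The second construction uses a single long path. It is Walecki's zigzag \cite{AlsW}, with the lengths not in $\pm A$ left out.

\begin{lemma}\label{lem:zigzag}
If $h$ is a unit and $A\neq\emptyset$, then $\Cay(H,\pm A)$ has a frame $F$ such that
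\begin{itemize}
\item[(i)] for each $a\in A$, each of $F_1$ and $F_2$ contains exactly one $a$-edge;
\item[(ii)] for some $v\in H$, the reflection $x\mapsto 2v-x$ interchanges $F_1$ and $F_2$; and
\item[(iii)] $V_F$ is a Hamilton cycle.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling we may assume that $h=1$. Let $c=|A|$, and list the elements of $\pm A$ as integers $0<d_1<\dots<d_{2c}<m$, so that $d_i+d_{2c+1-i}=m$. Put $v_0=0$ and $v_i=v_{i-1}+(-1)^{i-1}d_i$. Then
\[
v_{2c}<\dots<v_2<v_0<v_1<v_3<\dots<v_{2c-1},\qquad v_{2c-1}-v_{2c}=d_{2c}<m,
\]
so $[v_0,\dots,v_{2c}]$ is a path in $\Cay(H,\pm A)$. Put its $i$th edge in $F_1$ if $i$ is odd and in $F_2$ if $i$ is even. Since $i$ and $2c+1-i$ have opposite parities, (i) holds. The $i$th and $(2c+1-i)$th signed steps are equal modulo $m$, so $v_{2c-i}\equiv 2v_c-v_i\pmod m$, and (ii) holds with $v=v_c$.

Rename the vertices of the path $w_{-c}<\dots<w_c$. Then $F_1$ consists of the edges $\{w_{1-i},w_i\}$ and $F_2$ of the edges $\{w_i,w_{-i}\}$, for $1\leq i\leq c$, and the link of the path is $\{w_{-c}^-,w_0^+\}$. Suppress the vertices $x^-$ and $x^+$ of $\Delta_F$ for every $x$ not on the path. Since $h=1$, this joins $w_i^+$ to $w_{i+1}^-$ for $-c\leq i<c$, and $w_c^+$ to $w_{-c}^-$. The resulting graph is the single cycle formed by the paths
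\[
[w_{i-1}^+,\ w_i^-,\ w_{1-i}^-,\ w_{-i}^+,\ w_i^+],\qquad 1\leq i\leq c,
\]
and $[w_c^+,w_{-c}^-,w_0^+]$. This proves (iii).
\end{proof}

To use this frame we want a Hamilton decomposition in which each cycle contains the two frame edges belonging to one step. We obtain it by pairing each non-unit with a unit. The resulting $4$-valent graphs are Hamilton-decomposable by \cite{BFM}, but we need to control four of their edges.

\begin{lemma}\label{lem:pair}
Let $b$ be a unit of $H$, and let $s$ be a non-unit of order $z\geq5$. Let $e,e'$ be $b$-edges and let $f,f'$ be $s$-edges. If $z=5$, suppose also that the images of $e$ and $e'$ in $H/\langle s\rangle$ are equal or vertex-disjoint. Then $\Cay(H,\pm\{b,s\})$ has a Hamilton decomposition with $e,e'$ in one cycle and $f,f'$ in the other.
\end{lemma}

\begin{proof}
Name the $b$-edges so that, if either of them meets a coset of $\langle s\rangle$ containing $f$ or $f'$, then $e$ does. By \eqref{eq:circ} we may identify the graph with $T(\Z_z,\{1\};n,h)$, where $h$ is a unit, the $s$-edges are horizontal, and $e$ is a closing edge.

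Write $g_\alpha=\{\alpha,\alpha+1\}$ for $\alpha\in\Z_z$. Apply Lemma \ref{lem:three} to the empty frame and the path $[0,1,2]$, and then translate. By Lemma \ref{lem:switch}(ii), there is an $\varepsilon\in\{1,-1\}$ such that, for every $\alpha$, switching over $g_\alpha$ in the odd-numbered bands and over $g_{\alpha+\varepsilon}$ in the even-numbered bands gives a Hamilton decomposition. We are done if none of the four given edges lies on a switched square.

The edge $e$ never lies on such a square, and each of $e',f,f'$ does so for at most two values of $\alpha$. This proves the lemma when $z\geq7$.

Now let $z=5$, and let $B$ be the set of values of $\alpha$ for which neither $f$ nor $f'$ is switched. Then $B\neq\emptyset$. Moreover, $|B|\geq2$ if $f$ or $f'$ is in layer $1$ or layer $n$, since such an edge is switched for only one value of $\alpha$. We may assume that $e'$ is switched for every $\alpha\in B$. So $e'$ is in some band $j$, and our hypothesis gives $2\leq j\leq n-2$.

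Fix $\alpha\in B$. Bands $j-1$ and $j+1$ are switched over the same edge $g_\beta$, and band $j$ is switched over one of $g_{\beta-1}$ and $g_{\beta+1}$. Use the other of these two edges in band $j$ instead. As they are vertex-disjoint, $e'$ is no longer switched.

We still have a Hamilton decomposition. Indeed, the switches in bands $1,2,\dots,n-1$ successively join the $n$ horizontal cycles into one. In the other $2$-factor, the four vertices over $g_\beta$ in layers $j$ and $j+1$ form the interior of a path which replaces a single edge of band $j$. This is the edge over $\beta+2$ if $g_{\beta+1}$ is used, and the edge over $\beta-1$ if $g_{\beta-1}$ is used. So the old and new $2$-factors are subdivisions of the same cycle.

We are therefore done unless the new square contains one of $f$ and $f'$, say $f$. In that case $f$ is in layer $j$ or $j+1$, which is met by $e'$ but not by $e$. By our choice of names, $f'$ is in layer $1$ or layer $n$, and so $|B|\geq2$. Distinct values of $\alpha$ give new squares over distinct edges. At most one of these squares contains $f$, and none contains $f'$, so another element of $B$ gives the required decomposition.
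\end{proof}

\section{Circulant Graphs of Odd Prime-Power Order}\label{sec:main}

From now on $m$ is a power of an odd prime $p$. If $m>1$, then the non-units of $H$ form the proper subgroup $pH$.

\begin{lemma}\label{lem:down}
If $m>1$, then every connected circulant graph on $H$ has a decomposition into Hamilton cycles and one connected spanning subgraph isomorphic to a twisted product $T(pH,J;p,h)$.
\end{lemma}

\begin{proof}
The step set contains a unit $t$, and each of its other units gives a Hamilton cycle. If $J$ is its set of non-units, then the remaining graph is $\Cay(H,\pm(J\cup\{t\}))$. This graph is connected, and \eqref{eq:circ} applies with $K=pH$.
\end{proof}

\begin{theorem}\label{thm:twisted}
Let $H$ be a cyclic group whose order is a power of an odd prime, and let $n\geq3$ be odd. Then $T(H,A;n,h)$ is Hamilton-decomposable if and only if it is connected.
\end{theorem}

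\begin{proof}
Connectivity is clearly necessary. We prove that it is sufficient by induction on $m=|H|$, for all $A$, $n$ and $h$ simultaneously. If $m=1$ then the graph is a cycle, so let $m>1$.

Suppose first that $K=\langle A\rangle$ is a proper subgroup. Then $h$ is a unit, and $V$ is a $K$-invariant Hamilton cycle in which any $n[H:K]$ consecutive vertices lie in distinct $K$-orbits. By Lemma \ref{lem:recognise} the graph is a twisted product over $K$, and we are done by induction.

We may therefore write $A=U\cup J$, where $U$ is a non-empty set of units and $J\subseteq pH$. Let $d$ be the index of $\langle J\rangle$ in $H$, so that $d$ is a power of $p$ with $d\geq p$. For $b\in\pm U$, to \textit{normalise at $b$} means to scale by $b^{-1}$, after which we may assume that $1\in U$. Whenever Lemma \ref{lem:reduce} applies and $J\cup\{h'\}$ generates $\ell H$, the remaining twisted product is connected, and the result follows by induction.

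\medskip
\noindent\textbf{Case 1:} $h$ is not a unit.

Normalise at any element of $U$, and let $\ell$ be the index of $\langle J,h\rangle$. Then $\ell\geq p$, and Lemma \ref{lem:reduce}(a) applies with $h'=h$. By the choice of $\ell$, the set $J\cup\{h'\}$ generates $\ell H$.

\medskip
\noindent\textbf{Case 2:} $h$ is a unit and $d\in\{3,5,7\}$.

Take $\ell=d=p$. As $J$ generates $\ell H$, the value of $h'$ is immaterial. All congruences in this case are modulo $p$.

If $h\equiv-2b$ for some $b\in\pm U$, normalise at $b$ and apply Lemma \ref{lem:reduce}(b). This is always possible when $p=3$. So suppose that $p\in\{5,7\}$ and that no element of $U$ is congruent to $\pm h/2$.

If $p=7$ and $h\equiv-4b$ for some $b\in\pm U$, then no element of $U$ is congruent to $\pm2b$. So we normalise at $b$ and apply Lemma \ref{lem:reduce}(d).

The non-zero residues are $\pm h,\pm h/2$ when $p=5$, and $\pm h,\pm h/2,\pm h/4$ when $p=7$. Hence the only remaining possibility is that every element of $U$ is congruent to $\pm h$. We then normalise at some $b\in\pm U$ with $b\equiv h$ and apply Lemma \ref{lem:reduce}(c).

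\medskip
\noindent\textbf{Case 3:} $h$ is a unit, $p=3$ and $d\geq9$.

Choose the signs of the steps so that $b\equiv h\pmod3$ for every $b\in U$. Suppose that $h\not\equiv4b\pmod9$ for some $b\in U$. After normalising at $b$ we have $h\equiv1\pmod3$ and $h\not\equiv4\pmod9$. So Lemma \ref{lem:reduce}(c) applies with $\ell=3$, and $h'=h-4$ generates $3H$.

Otherwise $h\equiv4b\pmod9$ for every $b\in U$. After normalising at $-b$ for one such $b$, we have $h\equiv-4\pmod9$, and every element of $U$ is congruent to $\pm1$ modulo $9$. Let $\ell$ be the index of $\langle J,h+4\rangle$. Then $9$ divides $\ell$, so no element of $U$ is congruent to $\pm2$ modulo $\ell$. Thus Lemma \ref{lem:reduce}(d) applies with $h'=-(h+4)$, and $J\cup\{h'\}$ generates $\ell H$.

\medskip
\noindent\textbf{Case 4:} $h$ is a unit, $p\geq5$ and $d\geq11$.

By Lemma \ref{lem:down} and the induction hypothesis, $\Cay(H,\pm A)$ is Hamilton-decomposable. So by Lemma \ref{lem:sparse} we may assume that $|A|>m/9$. Since $J$ is a step set in a group of order $m/d$,
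\begin{equation}\label{eq:count}
|J|<\frac{m}{2d}<\frac m9-\frac m{2d}<|U|.
\end{equation}
Let $F$ and $v$ be given by Lemma \ref{lem:zigzag}. We claim that there are distinct units $b_s\in U$, for $s\in J$, such that Lemma \ref{lem:pair} applies to the two $b_s$-edges and the two $s$-edges of the frame. If $s$ has order at least $7$ then any unit will do. By \eqref{eq:count}, it is enough to make the choices for the elements of order $5$, of which $J$ has at most two.

Suppose that there is such an element, and let $C$ be the subgroup of order $5$. Then $d\geq25$ and $m\geq125$, so \eqref{eq:count} gives $|U|>m/9-m/50>11$. For $b\in U$, the images in $H/C$ of the two $b$-edges of the frame are interchanged by the reflection $x\mapsto2v-x$, whose only fixed point in $H/C$ is $v+C$. If these images share exactly one vertex, then it is $v+C$, and so the $b$-edge of $F_1$ meets the coset $v+C$. As $F_1$ is a matching, this happens for at most five units $b$. Any two of the other units are suitable, which proves the claim.

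Decompose each graph $\Cay(H,\pm\{b_s,s\})$ by Lemma \ref{lem:pair}, and for each unpaired unit $b$ take the cycle of $b$-edges. This gives a Hamilton decomposition of $\Cay(H,\pm A)$ in which every cycle has exactly one edge in each of $F_1$ and $F_2$. Since $V_F$ is a Hamilton cycle, Lemma \ref{lem:switch}(ii) gives a Hamilton decomposition of $T(H,A;n,h)$.

\medskip
As $d>1$ is a power of $p$, the four cases are exhaustive.
\end{proof}

Combining Theorem \ref{thm:twisted} with Lemma \ref{lem:down} gives our main result.

\begin{theorem}\label{thm:circulant}
If $p$ is an odd prime and $k$ is a positive integer, then every connected circulant graph of order $p^k$ is Hamilton-decomposable.
\end{theorem}

The number of layers in Theorem \ref{thm:twisted} need not be a power of $p$. We therefore also obtain Alspach's conjecture for some graphs whose order is not a prime power, and for some non-cyclic groups.

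\begin{theorem}
Let $G$ be a finite abelian group of odd order, and let $K$ be a cyclic subgroup of prime-power order. Every connected Cayley graph on $G$ whose connection set has exactly one pair $\pm t$ outside $K$ is Hamilton-decomposable.
\end{theorem}

\begin{proof}
By connectivity, $t$ generates $G/K$, which has odd order $r\geq3$. Lemma \ref{lem:recognise}, applied to the $t$-edges and the path $[t,2t,\dots,rt]$, shows that the graph is a twisted product over $K$. Now apply Theorem \ref{thm:twisted}.
\end{proof}

Our arguments use the fact that $m$, $n$ and $\ell$ are odd, and they leave the following case of prime-power order unsettled.

\begin{problem}
Is every connected circulant graph of even valency and order $2^k$ Hamilton-decomposable?
\end{problem}

\end{document}
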